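\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\probl}[3]{\begin{quote}\textbf{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{quote}}

\title{Equivalence of Weighted Petri Nets\\ on Directed Acyclic Graphs is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

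\begin{document}
\maketitle

\begin{abstract}
We study Petri nets in which the observed behaviour is the causal graph of a run from the empty marking back to the empty marking. Such nets are known as DAG automata. We show that their language equivalence is undecidable in general. In contrast, we prove that equivalence of \emph{weighted} DAG automata is decidable, and is in \pspace{} when the degrees of vertices are bounded. The reason is an extension of Sch\"utzenberger's minimisation theorem from words to directed acyclic graphs of unbounded width: every weighted DAG automaton is equivalent to a reduced one, which is unique up to isomorphism. As a consequence, language inclusion of a DAG automaton in a $k$-ambiguous one is decidable for every $k$. Thus the linear-algebraic approach to unambiguous systems, which fails for Petri nets reading words, succeeds in the causal semantics. The main tool is an exact simulation of a cycle in a graph by an acyclic circuit that borrows an antisymmetric tuple of tokens.
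\end{abstract}

\section{Introduction}

Petri nets, or equivalently Vector Addition Systems with States (VASS), are a basic model of concurrency. Reachability is decidable for them, although \textsc{Ackermann}-hard~\cite{CO21,Ler21}, but comparing two systems is much harder. Language equivalence was shown undecidable by Araki and Kasami~\cite{AK76}. Jan\v{c}ar extended this to bisimilarity and to the equivalences lying between the two~\cite{Jan95,Jan01}.

One way to regain decidability is to limit the number of accepting runs. A system is \emph{$k$-ambiguous} if no input has more than $k$ of them, and \emph{unambiguous} if $k=1$. The standard method for such systems is to count runs with a weighted automaton and to compare weighted automata by linear algebra. It rests on Sch\"utzenberger's theorem that every weighted automaton on words has a unique minimal form~\cite{Sch61}. The method works for finite automata~\cite{Tze96}, tree automata~\cite{Sei90} and register automata~\cite{BKM21}, and counting runs also settles inclusion for weakly unambiguous Parikh automata~\cite{BCKN20}.

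For VASS the picture is different. When acceptance is by states, universality is decidable in the unambiguous case~\cite{CFH20}, and Czerwi\'nski and Hofman proved that so is inclusion in a $k$-ambiguous VASS~\cite{CH25}; see also~\cite{CO25}. Their proof builds an automaton for the complement and uses no weights. They point out that weights cannot help, because equivalence of weighted VASS is undecidable by Jan\v{c}ar's construction. They present VASS as a counterexample to the expectation that results on unambiguous systems come from results on weighted ones.

A word, however, is not the only natural record of a run of a Petri net. A run also determines a \emph{causal graph}. Its vertices are the fired transitions, and each token is an edge from the transition that produced it to the one that consumed it. A Petri net that accepts the causal graphs of its runs from the empty marking to the empty marking is called a \emph{DAG automaton}. The model generalises automata on words and on trees. It descends from the work of Kamimura and Slutzki~\cite{KS81}, and its weighted version is used for semantic graphs in natural language processing~\cite{CDGLS18}. Emptiness of DAG automata is in polynomial time~\cite{DL15,BD19}, and Blum and Drewes decided equivalence for deterministic ones~\cite{BD19}. We are not aware of earlier results on equivalence for weighted, or even unambiguous, DAG automata. The usual argument does not apply, since a cut through a DAG can contain arbitrarily many edges, and so the space of configurations has infinite dimension.

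The weight of a graph is the value of a tensor network, and the closest earlier results concern such networks. When \emph{all} directed graphs are allowed, cycles included, two families of tensors give the same values exactly when their orbit closures intersect. This follows from classical invariant theory, and it underlies the canonical forms of Acuaviva et al.~\cite{AMN23} and the work in~\cite{DM23,LW24,CY25}. Restricting the graphs changes the problem. On grids, already zeroness is undecidable~\cite{SMG20}. On acyclic graphs the orbit closure criterion is false, even for words, since cycles can see states that no accepting run visits.

\paragraph{Our contribution.}
We first show that, as for words, some restriction on nondeterminism is necessary.

\begin{thm}\label{thm:undecidable}
Language equivalence of DAG automata is undecidable, even if one of the two automata is unambiguous.
\end{thm}

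Our main result is an analogue of Sch\"utzenberger's theorem. Roughly, a weighted DAG automaton is \emph{reduced} if it has no unreachable part, no unobservable part, and no part that a counting argument shows to be useless (Definition~\ref{def:reduced}).

\begin{thm}\label{thm:reduced}
Every weighted DAG automaton is equivalent to a reduced one. Two reduced automata are equivalent if and only if they are isomorphic.
\end{thm}

It yields an algorithm. Below, the \emph{rank} of a letter is the pair consisting of the in-degree and the out-degree of the vertices that it labels.

\begin{thm}\label{thm:weighted}
Equivalence of weighted DAG automata with rational weights is decidable. If the ranks of letters are bounded by a constant, then it is in \pspace, and it is in \textsc{AM} assuming the Generalised Riemann Hypothesis.
\end{thm}

We complement this by showing that the problem is hard for graph isomorphism. Results on bounded ambiguity now follow by counting runs.

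\begin{thm}\label{thm:inclusion}
For every $k\in\N$, language inclusion of a DAG automaton in a $k$-ambiguous DAG automaton is decidable. For fixed $k$ and bounded ranks it is in \pspace.
\end{thm}

\begin{cor}\label{cor:equivalence}
Language equivalence is decidable for unambiguous DAG automata and for $k$-ambiguous DAG automata, for every $k\in\N$.
\end{cor}

The proof of Theorem~\ref{thm:reduced} shows that, for reduced automata, the weights of acyclic graphs determine the weights of all graphs. It has three steps. First, in an automaton of dimension $d$, an antisymmetric tuple of $d$ tokens, which we call a \emph{bundle}, can simulate one edge going backwards in time. The simulation is exact and leaves the bundle unchanged. Next, a reduced automaton can both create and consume bundles, and invariant theory connects these two abilities by a graph that may have cycles. Finally, we remove those cycles by running many copies of the graph, which lend their bundles to each other.

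Some of these ideas have precedents. That alternating expressions absorb traces is the basis of the Razmyslov--Zubrilin method for polynomial identities~\cite{KKR16}. Alternating between fireability and the state equation is how Drewes and Leroux decide whether a Petri net has a nonempty run from the empty marking to itself~\cite{DL15}, and our reduction steps are linear versions of these two. Borrowing tokens from other copies of a run is familiar from proofs that reachability is decidable~\cite{Kos82}.

Our nets start and end with the empty marking, so a graph may have any number of sources. We do not solve the problem for a fixed nonempty initial marking, and our theorems do not imply those of~\cite{CH25}, which concern words.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} defines the model and states the facts from invariant theory that we use. Section~\ref{sec:lower} contains the lower bounds, including Theorem~\ref{thm:undecidable}. In Section~\ref{sec:weighted} we prove Theorems~\ref{thm:reduced} and~\ref{thm:weighted}, and in Section~\ref{sec:ambiguous} we derive Theorem~\ref{thm:inclusion}. Section~\ref{sec:future} lists open questions.

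\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notions.}
All vector spaces are complex and finite-dimensional. We write $V^*$ for the dual of $V$, and we put $V^{\otimes 0}=\C$. A \emph{ranked alphabet} is a finite set $\Sigma$ of letters, each with a \emph{rank} $(p,q)\in\N^2$ such that $p+q\geq 1$.

\paragraph{Networks and DAGs.}
A \emph{network of type $(m,n)$} has $m$ ordered \emph{entries}, $n$ ordered \emph{exits}, and finitely many vertices labelled by letters. A vertex whose letter has rank $(p,q)$ has $p$ ordered \emph{input ports} and $q$ ordered \emph{output ports}. The \emph{edges} form a bijection from the set of entries and output ports to the set of exits and input ports. In particular, an edge may lead directly from an entry to an exit.

A network is \emph{closed} if its type is $(0,0)$. It is \emph{acyclic} if it has no directed cycle, where a loop counts as a cycle. By a \emph{DAG} we mean a closed acyclic network that is nonempty and connected as an undirected graph.

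Networks can be placed side by side, written $N\otimes N'$, and composed, written $N'\circ N$, by joining the exits of $N$ to the entries of $N'$. Both operations preserve acyclicity. We call the exits of a partially built network its \emph{wires}. To \emph{apply} a network to some of the wires means to join these wires to its entries and leave the others untouched. Reorderings of wires are left implicit.

A \emph{circuit} of type $(m,n)$ is a formal linear combination of acyclic networks of type $(m,n)$. The operations above extend to circuits by linearity.

\paragraph{DAG automata.}
A \emph{DAG automaton} $\A$ consists of a finite set $Q$ of \emph{places} and a set of \emph{transitions} $(x,a,y)$, where $a$ is a letter of some rank $(p,q)$, $x\in Q^p$ and $y\in Q^q$. A \emph{run} on a DAG labels its edges by places so that, at every vertex, the labels of the incoming edges, the letter, and the labels of the outgoing edges form a transition. The \emph{language} $L(\A)$ is the set of DAGs that have a run. The automaton is \emph{$k$-ambiguous} if every DAG has at most $k$ runs.

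One can read $\A$ as a Petri net in which $(x,a,y)$ consumes tokens from the places listed in $x$ and puts tokens on the places listed in $y$. Listing the vertices of a DAG in a topological order turns a run into a firing sequence from the empty marking to the empty marking, whose causal graph is that DAG.

\paragraph{Weighted automata.}
A \emph{weighted DAG automaton}, or simply a \emph{weighted automaton}, is a pair $\A=(V,t)$. Here $V$ is a vector space, and $t$ assigns a linear map $t_a\colon V^{\otimes p}\to V^{\otimes q}$ to every letter $a$ of rank $(p,q)$. The \emph{dimension} of $\A$ is $\dim V$.

A network $N$ of type $(m,n)$ has a \emph{value} $\A(N)\colon V^{\otimes m}\to V^{\otimes n}$, obtained by contracting the tensors $t_a$ along the edges. Concretely, fix a basis of $V$. A labelling of the edges by basis vectors selects one coefficient of $t_a$ at each vertex labelled $a$, and we multiply these coefficients. A coefficient of $\A(N)$ is the sum of these products over all labellings with prescribed labels at the entries and exits. The value does not depend on the basis and respects $\otimes$ and $\circ$. We extend it to circuits by linearity. For a closed network it is a number, called the \emph{weight}.

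Two weighted automata are \emph{equivalent} if they give the same weight to every DAG. Weights multiply over connected components, so equivalent automata agree on all closed circuits. They are \emph{isomorphic} if a linear bijection between their spaces carries the maps of one to the maps of the other.

A DAG automaton gives a weighted automaton on $\C^Q$, with coefficient $1$ for each transition and $0$ elsewhere. The weight of a DAG is then its number of runs. We study the following two problems.

\probl{Inclusion problem}{DAG automata $\A$ and $\B$.}{Is $L(\A)\subseteq L(\B)$?}

\probl{Weighted equivalence problem}{Weighted automata $\A$ and $\B$ with rational coefficients.}{Are $\A$ and $\B$ equivalent?}

\paragraph{Invariant theory.}
For fixed $V$, the tuples $t$ form a vector space $\mathcal T_V$, on which $\GL(V)$ acts by change of basis. The orbits are the isomorphism classes of weighted automata on $V$. The value of a network is a polynomial function of $t$ that commutes with this action. In particular, the weight of a closed network is an invariant polynomial.

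A \emph{one-parameter subgroup} is a family $\lambda(z)=\mathrm{diag}(z^{w_1},\dots,z^{w_d})$, for $z\neq 0$, written in some basis of $V$, with all $w_i\in\Z$. If $t'=\lim_{z\to 0}\lambda(z)\cdot t$ exists, we call $t'$ a \emph{degeneration} of $t$. We use three classical facts, valid for every ranked alphabet. Closed sets are meant in the Zariski topology.

\begin{prop}[First fundamental theorem, see~\cite{Pro07}]\label{prop:fft}
Every $\GL(V)$-invariant polynomial on $\mathcal T_V$ is a linear combination of weights of closed networks. These networks may be empty or contain cycles.
\end{prop}

\begin{prop}[{\cite[Chapter 1, \S2]{MFK94}}]\label{prop:separation}
For any two disjoint closed $\GL(V)$-stable subsets of $\mathcal T_V$ there is an invariant polynomial equal to $1$ on the first and to $0$ on the second.
\end{prop}

\begin{prop}[\cite{Bir71,Kem78}]\label{prop:hm}
Every $t\in\mathcal T_V$ has a degeneration whose orbit is closed.
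\end{prop}

\section{Lower bounds}\label{sec:lower}

We use two-counter machines with increments, decrements and zero tests. A \emph{halting run} leads from the initial state $q_I$ to the final state $q_F$, with both counters zero at both ends. It is undecidable whether a halting run exists. We may assume that $q_F$ can be entered only right after both counters have passed a zero test.

\subsection{Nondeterministic automata}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
The first automaton describes runs of a machine with the zero tests ignored. The second accepts those DAGs of the first in which a test fails or several runs are mixed.

Fix a machine. The alphabet has a letter \textsf{start} of rank $(0,1)$, a letter \textsf{stop} of rank $(1,0)$, and one letter for each instruction. The places of $\A$ are the states of the machine together with $c_1$ and $c_2$. Each letter has exactly one transition:
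\begin{itemize}
\item \textsf{start} produces $q_I$, and \textsf{stop} consumes $q_F$;
\item an increment of counter $i$ from $p$ to $q$ consumes $p$ and produces $(q,c_i)$;
\item a decrement of counter $i$ from $p$ to $q$ consumes $(p,c_i)$ and produces $q$;
\item a zero test from $p$ to $q$ consumes $p$ and produces $q$.
\end{itemize}
Hence $\A$ is unambiguous. In a DAG from $L(\A)$, the edges labelled by states form disjoint paths from \textsf{start} to \textsf{stop} that cover all vertices. We call these paths \emph{threads}, and we call the other edges \emph{counter edges}.

Suppose there is one thread. Then all counter edges go forwards along it. A \emph{jump} is an edge labelled $c_i$ that passes over a zero test of counter $i$. The value of counter $i$ at such a test is the number of edges labelled $c_i$ that pass over it. So the machine has a halting run if and only if some DAG in $L(\A)$ has one thread and no jump.

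We build $\B_1$ and $\B_2$ by adding information to the places of $\A$, so their languages are contained in $L(\A)$.

In $\B_1$ a thread goes through four phases. It leaves the first phase at an increment of some counter $i$. There it marks the new counter edge and remembers $i$. It leaves the second phase at a zero test of counter $i$, and the third at a decrement that consumes a marked edge. No other transition produces or consumes a marked edge, and \textsf{stop} requires the fourth phase. A DAG from $L(\A)$ with one thread is accepted by $\B_1$ exactly when it has a jump.

In $\B_2$ every thread has one of two colours. Every counter edge carries the colours of the threads at its two ends, and each end checks its own colour. Every thread must meet a counter edge with two different colours, which it records in one bit. This is impossible with one thread. If there are several threads, the graph whose nodes are the threads and whose edges are the counter edges is connected. A proper $2$-colouring of a spanning tree of that graph gives a run.

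Let $\B$ be the disjoint union of $\B_1$ and $\B_2$. Then $L(\A)=L(\B)$ if and only if the machine has no halting run.
\end{proof}

\subsection{Weighted automata}

Starting and ending with the empty marking does not by itself make weighted equivalence decidable. The following variant of Jan\v{c}ar's argument~\cite{Jan95,Jan01} shows that the causal graph is essential. Give each transition of a Petri net a label and a rational weight. The weight of a word is the sum, over the firing sequences from the empty marking to the empty marking with this label, of the products of weights.

\begin{prop}\label{prop:words}
It is undecidable whether all nonempty words have weight zero in such a net.
\end{prop}

\begin{proof}
Let $u$ be a transition of weight $1$ that does not consume from a place $c$. Add a copy of $u$, with the same label and weight $-1$, that additionally takes a token from $c$ and puts it back. The two transitions have the same effect, and they cancel exactly when $c$ is nonempty. So together they test $c$ for zero.

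Take the net $\A$ from the previous proof and implement its zero tests in this way. Add a place that is tested for zero and then filled by \textsf{start}, and emptied by \textsf{stop}. The words of nonzero weight are the concatenations of halting runs.
\end{proof}

The copy of $u$ in this proof touches a token without the input showing it. On DAGs this is impossible, as every use of a token is an edge. The problem on DAGs is nevertheless not trivial.

\begin{prop}\label{prop:gi}
Graph isomorphism reduces in polynomial time to the weighted equivalence problem over a fixed alphabet.
\end{prop}

\begin{proof}
For a simple graph $H$, take the space with a basis vector $e_v$ for each vertex $v$, and five letters with the following maps: the source $1\mapsto\sum_v e_v$, the sink $e_v\mapsto 1$, the split $e_v\mapsto e_v\otimes e_v$, the merge sending $e_u\otimes e_v$ to $e_v$ if $u=v$ and to $0$ otherwise, and the adjacency matrix of $H$. Isomorphic graphs give isomorphic automata.

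Conversely, let $F$ be a simple graph, with its edges oriented acyclically. Replace each vertex of $F$ by a path consisting of a source, one merge per incoming edge, one split per outgoing edge, and a sink. Replace each edge of $F$ by an adjacency vertex from its split to its merge. The result is a closed acyclic network, whose weight is the number of homomorphisms from $F$ to $H$. By Lov\'asz's theorem~\cite{Lov67}, these numbers determine $H$ up to isomorphism.
\end{proof}

\section{Weighted automata}\label{sec:weighted}

In this section we prove Theorems~\ref{thm:reduced} and~\ref{thm:weighted}. We first define reduced automata and show that they exist. Then we introduce bundles and use them to prove uniqueness. The algorithm comes last.

\subsection{Reduced automata}

Let $\A=(V,t)$. A subspace $U\subseteq V$ is \emph{stable} if $t_a(U^{\otimes p})\subseteq U^{\otimes q}$ for every letter $a$, where $(p,q)$ is the rank of $a$. Restricting all the maps to $U$ then gives a \emph{restriction} of $\A$. It is equivalent to $\A$: if we evaluate a DAG vertex by vertex in a topological order, all intermediate values lie in tensor powers of $U$.

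The \emph{transpose} $\A^\top$ is the automaton on $V^*$ with the transposed maps, over the alphabet with inputs and outputs exchanged. It gives the reverse of a DAG the weight that $\A$ gives to the DAG itself. A \emph{corestriction} of $\A$ is the transpose of a restriction of $\A^\top$, and it is also equivalent to $\A$.

Finally, a degeneration of $\A$ is equivalent to $\A$, because weights are continuous and constant on orbits. We call restrictions, corestrictions and degenerations \emph{reduction steps}.

\begin{defi}\label{def:reduced}
A weighted automaton $\A=(V,t)$ is \emph{reduced} if the only stable subspace of $\A$ is $V$, the only stable subspace of $\A^\top$ is $V^*$, and the orbit of $t$ is closed.
\end{defi}

The first two conditions are familiar from automata on words. The next example shows that on DAGs they do not suffice.

\begin{exa}
Take a letter $u$ of rank $(0,2)$ and a letter $v$ of rank $(2,0)$. A DAG is an undirected cycle on which $u$ and $v$ alternate. Let $\B$ have the places $1$ and $2$, with $u$ producing and $v$ consuming either $(1,2)$ or $(2,1)$. Let $\A$ additionally allow $v$ to consume $(1,1)$.

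Neither automaton, nor its transpose, has a proper stable subspace. They are not isomorphic, because the bilinear forms of $u$ and $v$ are mutually inverse in $\B$ but not in $\A$. Yet they are equivalent: the places $1$ and $2$ receive equally many tokens, so no run can use the additional transition. This counting argument is the degeneration of $\A$ to $\B$ along $\mathrm{diag}(z^{-1},z)$.
\end{exa}

\begin{lem}\label{lem:existence}
A weighted automaton of dimension $d$ can be turned into a reduced one by at most $2d+1$ reduction steps.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:hm}, one degeneration makes the orbit closed. If the result is not reduced, a restriction or a corestriction decreases the dimension, and we repeat. The automaton of dimension $0$ is reduced.
\end{proof}

\subsection{Bundles}

For $d\geq1$ let
\[
\Alt_d=\frac{1}{d!}\sum_{\pi\in S_d}\mathrm{sgn}(\pi)\,\pi ,
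\]
where $\pi$ also denotes the network without vertices that permutes $d$ wires according to $\pi$. This is a circuit of type $(d,d)$. Its value is the projection of $V^{\otimes d}$ onto the antisymmetric tensors. The value is zero if $\dim V<d$. If $\dim V=d$, it has rank one; we then denote it by $P$, and we fix a nonzero vector $e$ in its image. A \emph{bundle} is a group of $d$ wires carrying $e$.

A \emph{cut} of a network is a set of edges between vertices that meets every directed cycle. The following lemma says that each edge of a cut can be simulated by one bundle.

\begin{lem}\label{lem:bundle}
Let $N$ be a network of type $(m,n)$ with a cut of $r$ edges, and let $d\geq 1$. There is a circuit $N^{[d]}$ of type $(rd+m,\,rd+n)$ such that every weighted automaton $\A$ of dimension $d$ satisfies
\[
\A(N^{[d]})=P^{\otimes r}\otimes\A(N).
\]
\end{lem}

\begin{proof}
We first claim that every linear map $L\colon V\to V$ satisfies
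\begin{equation}\label{eq:trace}
P\,(L\otimes\id^{\otimes(d-1)})\,P=\frac{\tr L}{d}\,P .
\end{equation}
Let $L_i$ apply $L$ to the $i$-th factor of $V^{\otimes d}$. Since $P\pi=\pi P=\mathrm{sgn}(\pi)P$ for each permutation $\pi$, the map $PL_iP$ does not depend on $i$. Moreover $(1+zL)^{\otimes d}e=\det(1+zL)\,e$, and comparing the coefficients of $z$ gives $(L_1+\dots+L_d)e=(\tr L)\,e$. This proves~\eqref{eq:trace}.

Now sever each edge of the cut, connecting its output port to a new exit and its input port to a new entry. We obtain an acyclic network $N'$ of type $(r+m,r+n)$. Write its value as a finite sum
\[
\A(N')=\sum_\nu L_{\nu,1}\otimes\dots\otimes L_{\nu,r}\otimes K_\nu ,
\]
where $L_{\nu,i}\colon V\to V$ and $K_\nu\colon V^{\otimes m}\to V^{\otimes n}$. Joining the edges again takes traces, so
\[
\A(N)=\sum_\nu \tr L_{\nu,1}\cdots\tr L_{\nu,r}\cdot K_\nu .
\]

The circuit $N^{[d]}$ has $r$ groups of $d$ entries and $m$ further entries. It applies $\Alt_d$ to each group. Then it applies $N'$ to the first wire of each group and to the $m$ further wires, returning the $i$-th new exit to the $i$-th group. Finally it applies $\Alt_d$ to each group again and multiplies by $d^r$. Using~\eqref{eq:trace} in each group gives the claimed value.
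\end{proof}

To use Lemma~\ref{lem:bundle} inside a closed circuit, we have to create the bundles and later consume them, with nonzero total weight. The next lemma is the heart of the proof.

\begin{lem}\label{lem:key}
Let $\A$ be a reduced automaton of dimension $d\geq1$. For some $\ell\in\N$ there are circuits $\alpha$ of type $(0,d+\ell)$ and $\omega$ of type $(d+\ell,0)$ such that
\[
\A(\omega)\circ(P\otimes\id)\circ\A(\alpha)=1 .
\]
\end{lem}

We prove it in Section~\ref{sec:key}. First we show how it implies the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
The first statement follows from Lemma~\ref{lem:existence}, and isomorphic automata are clearly equivalent. So let $\A$ and $\B$ be reduced and equivalent. Let $d$ be the dimension of $\A$. By symmetry we may assume that the dimension of $\B$ is at most $d$, and the case $d=0$ is trivial.

Take $\alpha$ and $\omega$ from Lemma~\ref{lem:key} for $\A$. The closed circuit $\omega\circ(\Alt_d\otimes\id)\circ\alpha$ has weight $1$ in $\A$, hence also in $\B$. Thus $\Alt_d$ has a nonzero value in $\B$, and the dimension of $\B$ is exactly $d$.

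Let $N$ be any closed network, with a cut of $r$ edges. Build a closed circuit $C_N$ as follows. Start with $r$ copies of $\alpha$. Apply $N^{[d]}$ to the first $d$ wires of these copies, one group per copy. Then apply $\omega$ to each copy. By Lemma~\ref{lem:bundle},
\[
\A(C_N)=\bigl(\A(\omega)\circ(P\otimes\id)\circ\A(\alpha)\bigr)^r\cdot\A(N)=\A(N).
\]
The same computation gives $\B(C_N)=\B(N)$, because $\B$ has dimension $d$ and the bracket equals $1$ in $\B$ too. Equivalent automata agree on closed circuits, so $\A(N)=\B(N)$.

Identify the two spaces. We have shown that $\A$ and $\B$ agree on all closed networks, so by Proposition~\ref{prop:fft} no invariant polynomial distinguishes them. Both orbits are closed, so by Proposition~\ref{prop:separation} they are not disjoint. Hence they are equal, and the automata are isomorphic.
\end{proof}

Reduction steps never increase the dimension. So Theorem~\ref{thm:reduced} also shows that a reduced automaton has the least dimension among all automata equivalent to it.

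\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Throughout, $\A=(V,t)$ is reduced and has dimension $d\geq1$. The first two conditions of Definition~\ref{def:reduced} let us create and consume a bundle, each time together with other tokens that we do not control. The third condition lets us match these other tokens, at the price of cycles. The bundles themselves then remove the cycles.

\begin{lem}\label{lem:source}
For some $m,n\in\N$ there are circuits $\sigma$ of type $(0,d+m)$ and $\tau$ of type $(d+n,0)$ such that
\[
0\neq\A(\sigma)=(P\otimes\id)\circ\A(\sigma)
\qquad\text{and}\qquad
0\neq\A(\tau)=\A(\tau)\circ(P\otimes\id).
\]
\end{lem}

\begin{proof}
Call $u\in V$ \emph{obtainable} if $u=(\id\otimes\xi)(\A(S))$ for some acyclic network $S$ of type $(0,1+h)$ and some linear functional $\xi$ on $V^{\otimes h}$. Let $U$ be the span of the obtainable vectors. We claim that $U$ is stable.

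Take a letter $a$ of rank $(p,q)$. There is nothing to check if $q=0$, so let $q\geq1$. Take obtainable vectors $u_1,\dots,u_p$, with witnesses $S_i$ and $\xi_i$, and put $y=t_a(u_1\otimes\dots\otimes u_p)$. Place the networks $S_i$ side by side and apply a vertex labelled $a$ to their first wires. The resulting network is acyclic, and applying the functionals $\xi_i$ to the remaining wires of the $S_i$ turns its value into $y$. Hence, if we contract all but one of the $q$ factors of $y$ with any functional, we get an obtainable vector. Therefore
\[
y\in\bigcap_{i=1}^{q}V^{\otimes(i-1)}\otimes U\otimes V^{\otimes(q-i)}=U^{\otimes q},
\]
and the claim follows by multilinearity.

As $\A$ is reduced, $U=V$. Choose a basis $u_1,\dots,u_d$ of obtainable vectors. Let $S$ consist of their witnesses side by side, with the first exit of each moved to the front, and put $\sigma=(\Alt_d\otimes\id)\circ S$. Applying the functionals to the remaining wires turns $\A(\sigma)$ into $P(u_1\otimes\dots\otimes u_d)$, which is nonzero. So $\sigma$ is as required. The same argument for $\A^\top$, followed by reversing all edges, gives $\tau$.
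\end{proof}

\begin{lem}\label{lem:link}
For some $j\geq1$ there is a network $M$ of type $(j(d+m),\,j(d+n))$, possibly with cycles, such that
\[
\A(\tau)^{\otimes j}\circ\A(M)\circ\A(\sigma)^{\otimes j}\neq0 .
\]
\end{lem}

\begin{proof}
For $t'\in\mathcal T_V$, let $X(t')\colon V^{\otimes(d+n)}\to V^{\otimes(d+m)}$ be the value of the circuit $\sigma\circ\tau$ in the automaton $(V,t')$. The map $X$ is polynomial and commutes with the action of $\GL(V)$. By Lemma~\ref{lem:source}, $X(t)\neq0$.

Extend the alphabet by a letter $x$ of rank $(d+n,d+m)$, so that automata on $V$ become pairs $(t',t'_x)$. The orbit of $(t,X(t))$ is the graph of $X$ over the orbit of $t$. The latter is closed, and hence so is the former. It is disjoint from the closed $\GL(V)$-stable set of pairs with $t'_x=0$. By Proposition~\ref{prop:separation}, there is an invariant polynomial $F$ with $F(t,X(t))=1$ and $F(t,0)=0$.

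By Proposition~\ref{prop:fft}, $F$ is a linear combination of weights of closed networks over the extended alphabet. The terms whose networks do not contain $x$ contribute $F(t,0)=0$ in total. So some closed network with $j\geq1$ vertices labelled $x$ has nonzero weight at $(t,X(t))$.

Delete these $j$ vertices, turning their output ports into entries and their input ports into exits, and let $M$ be the resulting network. The tensor $X(t)$ is the product of the vector $\A(\sigma)$ and the functional $\A(\tau)$. So the nonzero weight above equals $\A(\tau)^{\otimes j}\circ\A(M)\circ\A(\sigma)^{\otimes j}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Take $j$ and $M$ from Lemma~\ref{lem:link}, and put
\[
\psi=\A(\sigma)^{\otimes j},\qquad \varphi=\A(\tau)^{\otimes j},\qquad \mu=\A(M)(\psi),\qquad c=\varphi(\mu)\neq0 .
\]
The projection $P$ has rank one, so Lemma~\ref{lem:source} shows that $\psi=e\otimes\psi'$ for some tensor $\psi'$. For the same reason $\hat\mu=(P\otimes\id)(\mu)$ has the form $e\otimes\mu'$. Since $\varphi=\varphi\circ(P\otimes\id)$, we also have $\varphi(\hat\mu)=c$. Thus both $\psi$ and $\hat\mu$ begin with a bundle, which is a separate tensor factor.

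Let $M$ have a cut of $r$ edges, and let $s=r+1$. The circuit $\alpha$ consists of $2s$ copies of $\sigma^{\otimes j}$, so $\A(\alpha)=\psi^{\otimes 2s}$. In particular $(P\otimes\id)\circ\A(\alpha)=\A(\alpha)$. Call the first $s$ copies \emph{early} and the others \emph{late}. The circuit $\omega$ works in four stages, and after each we record the value carried by the wires.
\begin{enumerate}
\item For each early copy in turn, apply $M^{[d]}$ to the wires of this copy and to the initial bundles of $r$ late copies. By Lemma~\ref{lem:bundle}, this applies $\A(M)$ to the early copy and leaves the bundles unchanged. The value becomes $\mu^{\otimes s}\otimes\psi^{\otimes s}$.
\item Apply $\Alt_d$ to the first $d$ wires of each early copy. The value becomes $\hat\mu^{\otimes s}\otimes\psi^{\otimes s}$.
\item For each late copy in turn, apply $M^{[d]}$ to the wires of this copy and to the initial bundles of $r$ early copies. The value becomes $\hat\mu^{\otimes s}\otimes\mu^{\otimes s}$.
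\item Apply $\tau^{\otimes j}$ to each copy. The value becomes $c^{2s}$.
\end{enumerate}
Each stage is a composition of circuits, so $\omega$ is a circuit. Multiplying it by $c^{-2s}$ finishes the proof.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $\A$ and $\B$ have dimension at most $d$. By Lemma~\ref{lem:existence} and Theorem~\ref{thm:reduced}, if they are equivalent, then at most $2d+1$ reduction steps on each side turn them into isomorphic automata. The converse holds too, because reduction steps preserve weights. We express this condition by polynomial equations.

In coordinates, a reduction step begins with a change of basis. It then requires some coefficients to be zero and keeps some of the others. Consider the coefficient of $t_a$ with input indices $i_1,\dots,i_p$ and output indices $j_1,\dots,j_q$.
\begin{itemize}
\item In a restriction to the first $h$ basis vectors, it must be zero if all input indices are at most $h$ and some output index exceeds $h$. We keep the coefficients with all indices at most $h$.
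\item A corestriction is the same, with inputs and outputs exchanged.
\item A degeneration along $\mathrm{diag}(z^{w_1},z^{w_2},\dots)$ multiplies the coefficient by $z^w$, where
\[
w=w_{j_1}+\dots+w_{j_q}-w_{i_1}-\dots-w_{i_p}.
\]
The coefficient must be zero if $w<0$. It is kept if $w=0$ and replaced by zero if $w>0$.
\end{itemize}
In the last case only the signs of the numbers $w$ matter. They are prescribed by a homogeneous system of linear equations and strict inequalities, so the exponents $w_i$ can be chosen with bit length polynomial in $d$ and the maximal rank.

The algorithm guesses the number and kinds of the steps, the numbers $h$, and the exponents. It then writes a system of polynomial equations with rational coefficients. The unknowns are the changes of basis, their inverses, and the coefficients of all intermediate automata. The equations state that each step is performed as above, and that one last change of basis makes the two results equal. The automata are equivalent if and only if for some guess the system has a complex solution. This is decidable.

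If the ranks are bounded by a constant, the guess and the system have polynomial size. Solvability of such systems over $\C$ is in \pspace~\cite{Can88}, and it is in \textsc{AM} under the Generalised Riemann Hypothesis~\cite{Koi96}. Both classes are closed under a preceding polynomial guess.
\end{proof}

\section{Boundedly-ambiguous automata}\label{sec:ambiguous}

Theorem~\ref{thm:inclusion} follows from a more general statement: polynomial identities between weights are decidable.

\begin{lem}\label{lem:polynomial}
Given weighted automata $\A_1,\dots,\A_n$ with rational coefficients and a polynomial $R\in\Z[x_1,\dots,x_n]$, one can decide whether
\[
R(\A_1(G),\dots,\A_n(G))=0\quad\text{for every DAG }G.
\]
For fixed $R$ and bounded ranks this is in \pspace.
\end{lem}

\begin{proof}
Let $(V,t)$ and $(V',t')$ be weighted automata. The automaton on $V\otimes V'$ with the maps $t_a\otimes t'_a$ computes the product of their weights.

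For the sum, consider the automaton on $V\oplus V'$ whose map for $a$ has the coefficients of $t_a$ when all indices are in $V$, those of $t'_a$ when all indices are in $V'$, and zero otherwise. A DAG is connected and each vertex has a port. So a labelling with a nonzero product puts all edges in the same summand, and this automaton computes the sum of the weights.

The constant $0$ is computed in dimension zero, and the constant $1$ in dimension one with all coefficients equal to $1$. Write $R=R_+-R_-$, where $R_+$ and $R_-$ have coefficients in $\N$. The constructions above give automata computing $R_+$ and $R_-$ of the weights, and we compare them by Theorem~\ref{thm:weighted}. For fixed $R$ and bounded ranks, they have polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inclusion}]
Let $\B$ be $k$-ambiguous, and view $\A$ and $\B$ as weighted automata that count runs. Then $\B(G)\in\{0,\dots,k\}$ for every DAG $G$, so the number
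\[
\A(G)\cdot\prod_{i=1}^{k}\bigl(i-\B(G)\bigr)
\]
is nonzero exactly when $G\in L(\A)\setminus L(\B)$. Lemma~\ref{lem:polynomial} decides whether it is always zero.
\end{proof}

Corollary~\ref{cor:equivalence} follows by checking both inclusions. The assumption of Theorem~\ref{thm:inclusion} can itself be decided by Lemma~\ref{lem:polynomial}, because $\B$ is $k$-ambiguous exactly when $\prod_{i=0}^{k}(i-\B(G))=0$ for every DAG $G$.

\section{Future research}\label{sec:future}

\paragraph{A fixed initial marking.}
The main question left open is whether Theorem~\ref{thm:weighted} holds for DAGs in which a designated letter occurs exactly once. That letter can produce an initial marking, for instance a single control token. The problem then includes reachability in VASS, so it is \textsc{Ackermann}-hard~\cite{CO21,Ler21}. A positive answer would decide equivalence of unambiguous and of weighted data automata, the model behind two-variable logic on data words~\cite{BDMSS11}. Lemma~\ref{lem:bundle} remains valid in this setting. Lemmas~\ref{lem:key} and~\ref{lem:source} do not carry over, as their proofs place several copies of a network side by side.

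\paragraph{Complexity.}
For bounded ranks, weighted equivalence lies between graph isomorphism and \pspace. Is it reducible in polynomial time to orbit closure intersection for tensors~\cite{LW24}? The automata of Proposition~\ref{prop:gi} are highly ambiguous, so equivalence of unambiguous DAG automata may be easier. It would also be useful to have a good bound on the size of the smallest DAG that distinguishes two automata.

\paragraph{Complementation.}
The approach of~\cite{CH25} goes through an automaton for the complement, whereas ours never builds one. We do not know whether the complement of the language of an unambiguous DAG automaton is always accepted by a DAG automaton.

\begin{thebibliography}{99}\small

\bibitem{AMN23} A.~Acuaviva, V.~Makam, H.~Nieuwboer, D.~P\'erez-Garc\'ia, F.~Sittner, M.~Walter and F.~Witteveen. The minimal canonical form of a tensor network. In \emph{FOCS}, 2023.

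\bibitem{AK76} T.~Araki and T.~Kasami. Some decision problems related to the reachability problem for Petri nets. \emph{Theor. Comput. Sci.} 3, 1976.

\bibitem{Bir71} D.~Birkes. Orbits of linear algebraic groups. \emph{Ann. of Math.} 93, 1971.

\bibitem{BD19} J.~Blum and F.~Drewes. Language theoretic properties of regular DAG languages. \emph{Inf. Comput.} 265, 2019.

\bibitem{BDMSS11} M.~Boja\'nczyk, C.~David, A.~Muscholl, T.~Schwentick and L.~Segoufin. Two-variable logic on data words. \emph{ACM Trans. Comput. Log.} 12, 2011.

\bibitem{BKM21} M.~Boja\'nczyk, B.~Klin and J.~Moerman. Orbit-finite-dimensional vector spaces and weighted register automata. In \emph{LICS}, 2021.

\bibitem{BCKN20} A.~Bostan, A.~Carayol, F.~Koechlin and C.~Nicaud. Weakly-unambiguous Parikh automata and their link to holonomic series. In \emph{ICALP}, 2020.

\bibitem{CY25} J.-Y.~Cai and B.~Young. Vanishing signatures, orbit closure, and the converse of the Holant theorem. Preprint, 2025.

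\bibitem{Can88} J.~Canny. Some algebraic and geometric computations in PSPACE. In \emph{STOC}, 1988.

\bibitem{CDGLS18} D.~Chiang, F.~Drewes, D.~Gildea, A.~Lopez and G.~Satta. Weighted DAG automata for semantic graphs. \emph{Comput. Linguist.} 44, 2018.

\bibitem{CFH20} W.~Czerwi\'nski, D.~Figueira and P.~Hofman. Universality problem for unambiguous VASS. In \emph{CONCUR}, 2020.

\bibitem{CH25} W.~Czerwi\'nski and P.~Hofman. Language inclusion for boundedly-ambiguous vector addition systems is decidable. \emph{Log. Methods Comput. Sci.} 21(1), 2025.

\bibitem{CO21} W.~Czerwi\'nski and \L.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. In \emph{FOCS}, 2021.

\bibitem{CO25} W.~Czerwi\'nski and \L.~Orlikowski. Languages of boundedly-ambiguous vector addition systems with states. In \emph{CONCUR}, 2025.

\bibitem{DM23} H.~Derksen and V.~Makam. Invariant theory and wheeled PROPs. \emph{J. Pure Appl. Algebra} 227, 2023.

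\bibitem{DL15} F.~Drewes and J.~Leroux. Structurally cyclic Petri nets. \emph{Log. Methods Comput. Sci.} 11(4), 2015.

\bibitem{Jan95} P.~Jan\v{c}ar. Undecidability of bisimilarity for Petri nets and some related problems. \emph{Theor. Comput. Sci.} 148, 1995.

\bibitem{Jan01} P.~Jan\v{c}ar. Nonprimitive recursive complexity and undecidability for Petri net equivalences. \emph{Theor. Comput. Sci.} 256, 2001.

\bibitem{KS81} T.~Kamimura and G.~Slutzki. Parallel and two-way automata on directed ordered acyclic graphs. \emph{Inf. Control} 49, 1981.

\bibitem{KKR16} A.~Kanel-Belov, Y.~Karasik and L.~H.~Rowen. \emph{Computational Aspects of Polynomial Identities, Volume I: Kemer's Theorems}. CRC Press, second edition, 2016.

\bibitem{Kem78} G.~R.~Kempf. Instability in invariant theory. \emph{Ann. of Math.} 108, 1978.

\bibitem{Koi96} P.~Koiran. Hilbert's Nullstellensatz is in the polynomial hierarchy. \emph{J. Complexity} 12, 1996.

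\bibitem{Kos82} S.~R.~Kosaraju. Decidability of reachability in vector addition systems. In \emph{STOC}, 1982.

\bibitem{Ler21} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. In \emph{FOCS}, 2021.

\bibitem{Lov67} L.~Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.} 18, 1967.

\bibitem{LW24} V.~Lysikov and M.~Walter. Complexity theory of orbit closure intersection for tensors: reductions, completeness, and graph isomorphism hardness. Preprint, 2024.

\bibitem{MFK94} D.~Mumford, J.~Fogarty and F.~Kirwan. \emph{Geometric Invariant Theory}. Springer, third edition, 1994.

\bibitem{Pro07} C.~Procesi. \emph{Lie Groups: An Approach through Invariants and Representations}. Springer, 2007.

\bibitem{SMG20} G.~Scarpa, A.~Moln\'ar, Y.~Ge, J.~J.~Garc\'ia-Ripoll, N.~Schuch, D.~P\'erez-Garc\'ia and S.~Iblisdir. Projected entangled pair states: fundamental analytical and numerical limitations. \emph{Phys. Rev. Lett.} 125, 2020.

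\bibitem{Sch61} M.-P.~Sch\"utzenberger. On the definition of a family of automata. \emph{Inf. Control} 4, 1961.

\bibitem{Sei90} H.~Seidl. Deciding equivalence of finite tree automata. \emph{SIAM J. Comput.} 19, 1990.

\bibitem{Tze96} W.-G.~Tzeng. On path equivalence of nondeterministic finite automata. \emph{Inf. Process. Lett.} 58, 1996.

\end{thebibliography}

\end{document}
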